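\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Open problem}

\begin{document}

\title{On the structure of weakly and strongly robust toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

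\begin{abstract}
A toric ideal is strongly robust if its Graver basis is a minimal set of generators. It is weakly robust if its Graver basis is the union of all its minimal sets of binomial generators. The second class contains all generalized robust toric ideals of graphs and of numerical semigroups. We prove that a toric ideal is weakly robust if and only if it arises from a strongly robust one by repeatedly duplicating a variable and substituting a monomial in new variables for a variable. We deduce a similar description of the toric ideals whose universal Markov basis, universal Gr\"obner basis and Graver basis coincide. For strongly robust ideals we prove a universality theorem: every finite simplicial complex is the strongly robust complex, in the sense of Kosta, Thoma and Vladoiu, of a simple toric ideal. In codimension at most three, by contrast, this complex is always a simplex, and we determine its vertices.
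\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A=(\ba_1,\ldots,\ba_m)$ be a configuration, that is, a list of nonzero vectors in $\N^n$, with repetitions allowed. Put $L_A=\{u\in\Z^m \mid u_1\ba_1+\cdots+u_m\ba_m=0\}$. Over a field $\mathbb K$, the \emph{toric ideal} $I_A\subseteq\mathbb K[x_1,\ldots,x_m]$ is generated by the binomials $\mathbf x^{u^+}-\mathbf x^{u^-}$ with $u\in L_A$, where $u^+$ and $u^-$ are the positive and negative parts of $u$. Its codimension is the rank of $L_A$.

Four finite sets of binomials are attached to $I_A$. The \emph{Graver basis} $Gr_A$ consists of the primitive binomials, and $\mC_A$ consists of the \emph{circuits}, the primitive binomials of minimal support. The \emph{universal Gr\"obner basis} $\mU_A$ is the union of the reduced Gr\"obner bases, and the \emph{universal Markov basis} $\mM_A$ is the union of the minimal binomial generating sets. One has $\mC_A\subseteq\mU_A\subseteq Gr_A$ and $\mM_A\subseteq Gr_A$. Up to the signs of the binomials, the ideal $I_A$ is called
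\begin{itemize}
\item \emph{robust} if $\mU_A$ is a minimal generating set \cite{BR},
\item \emph{strongly robust} if $Gr_A$ is a minimal generating set \cite{Sul},
\item \emph{generalized robust} if $\mM_A=\mU_A$ \cite{T},
\item \emph{weakly robust} if $\mM_A=Gr_A$ \cite{TV}.
\end{itemize}
Strong robustness implies the other three properties.

The last two properties have been studied one family at a time. Tatakis \cite{T} proved that they agree for toric ideals of graphs. Garc\'ia-Marco and Tatakis \cite{GT} classified the generalized robust graph ideals generated by quadrics, and found that only a block $K_4$ prevents such an ideal from being robust. They also showed that the generalized robust numerical semigroups are those with a unique Betti element. In both of their families $\mM_A=\mU_A=Gr_A$. Further equalities between toric bases of numerical semigroups are studied in \cite{GGOT}. Thoma and Vladoiu \cite{TV} proved that the ideals of self-dual projective toric varieties are weakly robust; there the failure of strong robustness comes from repeated vectors.

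Our first main result shows that one mechanism accounts for all these examples, and for every other weakly robust toric ideal. We use two operations on a configuration (Definition \ref{def:operations}). A \emph{contraction} undoes the substitution of a monomial in new variables for a variable. A \emph{deletion} removes one of two equal vectors, and so undoes the duplication of a variable. The following statement summarizes Theorem \ref{th:weak} and Corollary \ref{cor:three}.

\begin{thm}\label{th:intro1}
A toric ideal $I_A$ is weakly robust if and only if a finite sequence of contractions and deletions transforms $A$ into a configuration whose toric ideal is strongly robust. Moreover, $\mM_A=\mU_A=Gr_A$ if and only if this can be done so that, after each deletion, the variable of the surviving copy has exponent at most one throughout the Graver basis.
\end{thm}

No hypothesis is made on the degrees, the dimension or the codimension. That the two operations preserve weak robustness is elementary, and closely related facts appear in \cite{PTV,TV}. The content of the theorem is the converse.

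This leaves the strongly robust ideals. They are studied through the \emph{bouquets} of Petrovi\'c, Thoma and Vladoiu \cite{PTV}, which are the classes of variables with proportional Gale vectors. A bouquet is either mixed or non-mixed. Merging each bouquet into one variable gives the bouquet ideal $I_T$, which is simple: its bouquets are singletons. Kosta, Thoma and Vladoiu \cite{KTV1} attached to $T$ a simplicial complex $\Delta_T$, the \emph{strongly robust complex}. They proved that a toric ideal with bouquet ideal $I_T$ is strongly robust exactly when its non-mixed bouquets form a face of $\Delta_T$. Describing the strongly robust toric ideals thus amounts to describing these complexes. Codimension two is treated by Sullivant \cite{Sul} and in \cite{KTV1}, monomial curves in \cite{KTV2}, and configurations in general position in \cite{KTV3}. The complexes computed in \cite{KTV2,KTV3} are simplices. If this were always so, strong robustness could be tested one bouquet at a time. Our second main result, which summarizes Theorems \ref{th:codim3} and \ref{th:universal}, shows that this is true in small codimension and fails as badly as possible in general.

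\begin{thm}\label{th:intro2}
Every finite simplicial complex is the strongly robust complex $\Delta_T$ of a simple toric ideal $I_T$. If $I_T$ has codimension at most three, then $\Delta_T$ is a simplex.
\end{thm}

The same construction gives the corresponding universality statements for the other three notions of robustness; see Theorem \ref{th:universal}.

The paper is organized as follows. Section 2 recalls how the toric bases are read from the fibers, and introduces a piecewise linear function that measures the length of conformal decompositions. Section 3 contains the proof of Theorem \ref{th:intro1}, and Section 4 that of Theorem \ref{th:intro2}. Section 5 collects some questions. In particular, we do not classify the robust or generalized robust ideals with $\mU_A\neq Gr_A$.

\section{Remarks on toric bases and bouquets}

\subsection{Fibers and bouquets}
Write $L=L_A$, let $r$ be its rank and let $V\subseteq\R^m$ be its real span. No nonzero vector of $V$ is nonnegative. We denote the unit vectors by $e_1,\ldots,e_m$. We identify $u\in L$ with $\mathbf x^{u^+}-\mathbf x^{u^-}$, so that the toric bases become subsets of $L$ closed under negation.

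Two vectors $v,w$ are \emph{conformal} if $v_lw_l\geq0$ for all $l$. We write $v\sqsubseteq u$ if each $v_l$ lies between $0$ and $u_l$. Then $Gr_A$ is the set of nonzero $u\in L$ that are not a sum of two nonzero conformal elements of $L$. Every element of $L$ is a sum of pairwise conformal elements of $Gr_A$, and every element of $V$ is a nonnegative combination of pairwise conformal circuits \cite[Chapter 4]{St}. For $u\in L$, let $\len(u)$ be the largest number of terms in an expression of $u$ as a sum of pairwise conformal nonzero elements of $L$.

The \emph{fiber} of $u\in L$ is the finite set $\mF(u)=\{p\in\N^m\mid p-u^+\in L\}$. Two of its points \emph{meet} if their supports intersect. This makes $\mF(u)$ a graph.

\begin{thm}\label{th:known}
Let $u\in L$ be nonzero.
\begin{itemize}
\item[(a)] \cite{CKT} We have $u\in\mM_A$ if and only if $u^+$ and $u^-$ lie in different connected components of $\mF(u)$.
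\item[(b)] \cite[Theorem 7.8]{St} We have $u\in\mU_A$ if and only if the entries of $u$ are relatively prime and $[u^+,u^-]$ is an edge of the convex hull of $\mF(u)$.
\item[(c)] \cite{CKT}, \cite[Theorem 5.10]{T} The ideal $I_A$ is strongly robust if and only if $\mF(g)=\{g^+,g^-\}$ for all $g\in Gr_A$. If $I_A$ is robust, this equality holds for all $g\in\mU_A$.
\end{itemize}
\end{thm}

We mostly use (a) in the following form: if $u\in\mM_A$, then no point of $\mF(u)$ meets both $u^+$ and $u^-$. The next lemma is the usual description of a fiber by semiconformal decompositions; compare \cite[Section 1]{CTV}.

\begin{lem}\label{lm:third}
Let $u\in L$ be nonzero. The points of $\mF(u)\setminus\{u^+,u^-\}$ are the vectors $p=u^-+v$, where $u=v+w$ with $v,w\in L$ nonzero and no index $l$ satisfies $v_l<0<w_l$. If $v_lw_l\geq0$, then $p_l=v_l^++w_l^-$.
\end{lem}
\begin{proof}
Given such $v$ and $w$, the formula for $p_l$ follows from $u_l^-=v_l^-+w_l^-$. At the remaining indices $v_l>0$, so $p\geq0$. Conversely, given $p$, put $v=p-u^-$ and $w=u^+-p$. If $v_l<0<w_l$, then $u_l^-$ and $u_l^+$ are both positive, which is impossible.
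\end{proof}

An index $l$ is \emph{free} if $u_l=0$ for all $u\in V$. Two other indices lie in the same \emph{bouquet} if the corresponding coordinate functions on $V$ are proportional. Free indices belong to no bouquet here. A bouquet is \emph{mixed} if two of its coordinate functions have a negative ratio, and \emph{non-mixed} otherwise \cite{PTV}. So a vector of $V$ that is nonzero on a bouquet $B$ has full support on $B$, and it takes both signs on $B$ exactly when $B$ is mixed. Let $H_B\subseteq V$ be the hyperplane of vectors vanishing on $B$. We say that $B$ \emph{separates} $v,w\in V$ if $v_lw_l<0$ for $l\in B$.

\subsection{The sail function}
Assume $r\geq1$. The hyperplanes $H_B$ divide $V$ into closed pointed rational cones of dimension $r$, the \emph{chambers}. For $z$ in a chamber $C$, define
\[
\psi(z)=\max\Big\{\sum_{g\in Gr_A\cap C}\mu_g \ \Big|\ z=\sum_{g\in Gr_A\cap C}\mu_g\,g,\ \ \mu_g\in\R_{\geq0}\Big\}.
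\]
If $\mu_g>0$, then $g$ lies in every chamber containing $z$. So $\psi$ is well defined on $V$. In each chamber, the set $\psi=1$ is the union of the bounded faces of the convex hull of the nonzero lattice points, classically known as the Klein sail. Sullivant's analysis of codimension two \cite{Sul} also rests on the Hilbert bases of cones in the plane.

\begin{lem}\label{lm:sail}
\begin{itemize}
\item[(a)] The function $\psi$ is continuous, positive outside the origin and concave on each chamber. It satisfies $\psi(tz)=|t|\psi(z)$ for $t\in\R$.
\item[(b)] We have $\len(u)\leq\psi(u)$ for $u\in L$. Hence a nonzero $u\in L$ has $\psi(u)\geq1$, and lies in $Gr_A$ if $\psi(u)<2$. Every circuit has $\psi=1$.
\item[(c)] Each chamber $C$ is a finite union of $r$-dimensional cones $\Gamma$, called cells, each generated by elements of $L$ with $\psi=1$. For each cell there is a linear form $\ell$ with $\psi=\ell$ on $\Gamma$ and $\psi\leq\ell$ on $C$.
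\end{itemize}
\end{lem}
\begin{proof}
The set $Gr_A\cap C$ generates the cone $C$. So the polyhedron of linear forms $\ell$ with $\ell(g)\geq1$ for all $g\in Gr_A\cap C$ contains no line. By linear programming duality, $\psi$ is the minimum of its vertices on $C$. For a vertex $\ell$, the elements $g\in Gr_A\cap C$ with $\ell(g)=1$ generate an $r$-dimensional cone. By complementary slackness, this cone is $\{z\in C\mid\psi(z)=\ell(z)\}$. This gives (c), and (a) follows at once.

For (b), a longest conformal decomposition consists of elements of $Gr_A$. If $z$ is a circuit and $\mu_g>0$, then $g$ is conformal to $z$ and $\supp(g)\subseteq\supp(z)$, so $g=z$.
\end{proof}

\begin{defn}\label{def:creased}
A bouquet $B$ is \emph{creased} if there are $v,w\in L$, separated by $B$ and by no other bouquet, such that $\psi(v)=\psi(w)=1$ and $\psi(v+w)<2$.
\end{defn}

If $B$ is non-mixed, then $v+w\neq0$ in this definition, since otherwise $v$ or $-v$ would be nonnegative. Hence $v+w\in Gr_A$ in that case. The next proof adapts the wall criterion for convexity of piecewise linear functions on fans; see \cite[Section 6.1]{CLS}.

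\begin{prop}\label{pr:concave}
If no creased bouquet separates $v,w\in V$, then $\psi(v+w)\geq\psi(v)+\psi(w)$.
\end{prop}
\begin{proof}
The hyperplanes of the creased bouquets divide $V$ into closed convex regions. One of them, say $K$, contains both $v$ and $w$. It suffices to prove that $\psi$ is concave on $K$. Let $\mH$ be the finite set consisting of all the $H_B$ and all the hyperplanes spanned by facets of cells. By continuity, it is enough to treat a segment in $K$ whose endpoints lie on no member of $\mH$ and which avoids the intersections of two distinct members of $\mH$.

Along such a segment $\psi$ is piecewise linear. So we only have to check concavity near a point $z$ where the segment crosses some $H\in\mH$. If $H$ is not of the form $H_B$, then a neighborhood of $z$ lies in one chamber, and we are done.

Otherwise $H=H_B$ with $B$ not creased. Fix $l\in B$. The two halves of a small ball around $z$ lie in cells $\Gamma_1\subseteq C_1$ and $\Gamma_2\subseteq C_2$. Here the $l$-th coordinate is nonnegative on the chamber $C_1$ and nonpositive on the chamber $C_2$, and no other bouquet separates points of $C_1$ from points of $C_2$. The linear forms $\ell_1,\ell_2$ of the two cells agree on an open subset of $H$. Hence $\ell_1(y)-\ell_2(y)=\theta y_l$ for some $\theta\in\R$ and all $y\in V$. If $\theta\leq0$, then $\psi=\min(\ell_1,\ell_2)$ near $z$, which is concave.

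Suppose $\theta>0$. By Lemma \ref{lm:sail}(c), there are $v'\in\Gamma_1\cap L$ and $w'\in\Gamma_2\cap L$ with $\psi(v')=\psi(w')=1$ and $v'_l>0>w'_l$. Then
\[
\ell_1(v'+w')=2+\theta w'_l<2,\qquad \ell_2(v'+w')=2-\theta v'_l<2.
\]
As $v'+w'\in C_1\cup C_2$, we get $\psi(v'+w')<2$. Thus $B$ is creased, a contradiction.
\end{proof}

\begin{cor}\label{cor:support}
The support of every nonzero $z\in V$ contains a creased bouquet.
\end{cor}
\begin{proof}
Otherwise no creased bouquet separates $z$ and $-z$, and $0=\psi(0)\geq2\psi(z)>0$.
\end{proof}

\section{Weakly robust toric ideals}

\subsection{Contractions and deletions}

\begin{defn}\label{def:operations}
Let $J\subseteq\{1,\ldots,m\}$ be nonempty, and let $c=(c_l)_{l\in J}$ be a vector of positive integers such that $(u_l)_{l\in J}\in\Z c$ for every $u\in L$. The corresponding \emph{contraction} replaces the vectors $\ba_l$, $l\in J$, by the single vector $\sum_{l\in J}c_l\ba_l$.

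If $\ba_i=\ba_j$ with $i\neq j$, the corresponding \emph{deletion} removes $\ba_j$. It is \emph{linear} if $|u_i|\leq1$ for every $u$ in the Graver basis of the resulting configuration.
\end{defn}

Let $\bar A$ be the resulting configuration. For a contraction, $I_A$ is obtained from $I_{\bar A}$ by substituting $\prod_{l\in J}x_l^{c_l}$ for one variable. For a deletion, $I_A=I_{\bar A}+\langle x_i-x_j\rangle$. Every non-mixed bouquet $J$ can be contracted, taking for $c$ the primitive positive vector that generates the restriction of $V$ to $J$. The next lemma is essentially the stability theorem of \cite[Section 3]{PTV}.

\begin{lem}\label{lm:contraction}
A contraction induces an isomorphism $L_{\bar A}\to L_A$ that identifies the Graver bases, the universal Gr\"obner bases and the universal Markov bases.
\end{lem}
\begin{proof}
Let $D$ be the injective linear map that replaces the new coordinate $t$ by $tc$. By hypothesis $D(L_{\bar A})=L_A$. The map $D$ commutes with taking positive and negative parts, so it identifies the Graver bases. It maps $\mF(u)$ onto $\mF(Du)$, and two points meet if and only if their images do. Now apply Theorem \ref{th:known}(a) and (b).
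\end{proof}

\begin{lem}\label{lm:deletion}
Let $\bar A$ be obtained from $A$ by a deletion.
\begin{itemize}
\item[(a)] $I_A$ is weakly robust if and only if $I_{\bar A}$ is.
\item[(b)] $\mU_A=Gr_A$ if and only if $\mU_{\bar A}=Gr_{\bar A}$ and the deletion is linear.
\end{itemize}
\end{lem}
\begin{proof}
Let $\pi$ be the map that adds the $j$-th coordinate to the $i$-th and then drops it, so that $L_A=\pi^{-1}(L_{\bar A})$. If $u_iu_j<0$, then one of $\pm(e_i-e_j)$ is $\sqsubseteq u$. If $u_iu_j\geq0$, then $\pi(u^\pm)=\pi(u)^\pm$, and the conformal decompositions of $\pi(u)$ are the images of those of $u$. Hence
\[
Gr_A=\{\pm(e_i-e_j)\}\cup\{u\mid u_iu_j\geq0,\ \pi(u)\in Gr_{\bar A}\}.
\]
The circuit $e_i-e_j$ lies in $\mU_A$. It also lies in $\mM_A$, because $e_i$ is an isolated point of its fiber.

(a) A path from $u^+$ to $u^-$ in $\mF(u)$ is mapped by $\pi$ to a walk from $\pi(u^+)$ to $\pi(u^-)$. So $I_A$ is weakly robust if $I_{\bar A}$ is. Conversely, for $u\in Gr_{\bar A}\subseteq Gr_A$, the fiber with respect to $\bar A$ is a subgraph of the fiber with respect to $A$.

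(b) By \cite[Proposition 4.13]{St}, an element $u\in Gr_A$ with $u_i=0$ or $u_j=0$ lies in $\mU_A$ if and only if $\pi(u)\in\mU_{\bar A}$. If $u_i,u_j>0$, then $u^+$ is the midpoint of the points $u^+\pm(e_i-e_j)$ of $\mF(u)$, so $u\notin\mU_A$. Such an element $u\in Gr_A$ exists exactly when the deletion is not linear.
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{th:weak}
The ideal $I_A$ is weakly robust if and only if a finite sequence of contractions and deletions transforms $A$ into a configuration whose toric ideal is strongly robust.
\end{thm}

The proof has two main steps. We first find a binomial in two variables in a weakly robust ideal that is not strongly robust. We then show that its exponents divide the corresponding entries of every element of $L$.

\subsection{A binomial in two variables}

\begin{lem}\label{lm:mixed}
If $I_A$ is weakly robust and every creased bouquet is mixed, then $I_A$ is strongly robust.
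\end{lem}
\begin{proof}
Let $u\in Gr_A$ and $p\in\mF(u)$. The points $u^+$ and $u^-$ lie in different components. So, after replacing $u$ by $-u$ if necessary, $p$ does not meet $u^-$. Put $z=p-u^+\in L$ and let $B$ be a mixed bouquet. If $u$ vanishes on $B$, then $z$ is nonnegative on $B$, hence zero on $B$. Otherwise $u_l<0$ for some $l\in B$. Then $p_l=u_l^+=0$, and again $z$ vanishes on $B$. By Corollary \ref{cor:support}, $z=0$. Thus $\mF(u)=\{u^+,u^-\}$.
\end{proof}

For an index $i$, let $k_i$ be the least positive integer $k$ such that $g^+=ke_i$ for some $g\in L$, and put $k_i=\infty$ if there is none.

\begin{lem}\label{lm:pure}
Let $I_A$ be weakly robust and let $\{i\}$ be a bouquet. Suppose that $v,w\in L$ are separated by $\{i\}$ and by no other bouquet, and that $v+w\in Gr_A$. Then, after possibly exchanging $v$ and $w$ and changing the signs of both,
\[
\supp(w^-)=\{i\}\qquad\text{and}\qquad v_i\geq-w_i\geq k_i.
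\]
\end{lem}
\begin{proof}
We may assume $v_i\geq-w_i>0$. Put $u=v+w$. By Lemma \ref{lm:third}, the point $p=u^-+v$ lies in $\mF(u)$, with $p_i=v_i$ and $p_l=v_l^++w_l^-$ for $l\neq i$. If $\supp(w^-)=\{i\}$, we are done. Otherwise $p$ meets $u^-$, so it does not meet $u^+$. This forces $u_i=0$ and $\supp(v^+)=\{i\}$, and we replace $(v,w)$ by $(-w,-v)$.
\end{proof}

\begin{prop}\label{pr:pair}
Let $I_A$ be weakly robust but not strongly robust, and suppose that every non-mixed bouquet is a singleton. Then there are two distinct bouquets $\{i\}$ and $\{j\}$ such that $k_ie_i-k_je_j$ is a circuit.
\end{prop}
\begin{proof}
Let $N$ be the set of indices $l$ such that $\{l\}$ is a creased bouquet. By Lemma \ref{lm:mixed}, $N\neq\emptyset$. By Lemma \ref{lm:pure}, $k_l<\infty$ for $l\in N$. Let $Q_l$ be the smallest face of the cone spanned by $A$ that contains $\ba_l$, and let $|\ba_l|$ be the sum of the entries of $\ba_l$. Choose $i\in N$ with $\dim Q_i$ minimal and, subject to this, with $k_i|\ba_i|$ minimal. Put $Q=Q_i$.

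\smallskip
\emph{Claim 1: there are $g\in L$ and $j\in N$ with $g^+=k_ie_i$ and $g_j<0$.}

Take $v,w$ as in Definition \ref{def:creased} for the bouquet $\{i\}$, normalized as in Lemma \ref{lm:pure}. We first choose $g\in L$ with $g^+=k_ie_i$ and $g\neq v$. If $v^+\neq k_ie_i$, any $g$ with $g^+=k_ie_i$ will do. If $v^+=k_ie_i$, then $w^-=k_ie_i$, and we take $g=-w$.

Now $\psi(v)=1<2\leq\psi(g)+\psi(v-g)$. By Proposition \ref{pr:concave}, some creased bouquet $B$ separates $g$ and $v-g$. Since $g_i>0$ and $v_i-g_i\geq0$, we have $B\neq\{i\}$. Hence $g$ is negative on all of $B$. So $B$ is non-mixed, and $B=\{j\}$ with $j\in N$. This proves the claim.

The relation $g$ shows that $\ba_j\in Q$. By the choice of $i$, we have $Q_j=Q$. Thus $\ba_i$ and $\ba_j$ both lie in the relative interior of $Q$.

\smallskip
\emph{Claim 2: $\ba_i$ and $\ba_j$ are proportional.}

Suppose not, so that $\dim Q\geq2$. Choose one vector of $A$ on each extreme ray of $Q$, and let $E$ be the set of their indices. By the choice of $i$, the set $E$ is disjoint from $N$.

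No $l\in E$ lies in a mixed bouquet. Indeed, $\ba_i-\varepsilon\ba_l\in Q$ for small $\varepsilon>0$. This gives a vector of $V$ that is positive at $l$ and nonnegative outside the bouquet $\{i\}$.

Therefore $E$ meets no creased bouquet. By Corollary \ref{cor:support}, the vectors $\ba_l$, $l\in E$, are linearly independent. Write
\[
\ba_i=\sum_{l\in E}\alpha_l\ba_l,\qquad \ba_j=\sum_{l\in E}\beta_l\ba_l,
\]
where $\alpha,\beta\in\Q_{>0}^E$ are not proportional. Let $s$ and $t$ be the least positive integers such that $s\alpha$ and $t\beta$ are integral. Put $\mu=\min_l\alpha_l/\beta_l$ and $\gamma=\alpha-\mu\beta$. Then $\gamma$ is nonnegative, is nonzero, and has a zero entry. So $\ba_j$ and the $\ba_l$ with $\gamma_l\neq0$ are linearly independent. We obtain two circuits
\[
f=s(e_i-\alpha),\qquad f'=s'(e_i-\mu e_j-\gamma),
\]
for some positive integer $s'$. Both lie in $\mM_A$.

If $s<s'$, the point $(s'-s)e_i+f^-$ of $\mF(f')$ meets both $f'^+$ and $f'^-$. If $s'<s$, the point $(s-s')e_i+f'^-$ of $\mF(f)$ meets both $f^+$ and $f^-$. Hence $s=s'$. Then $s\mu$ is a positive integer and $s\mu\beta=s\alpha-s\gamma$ is integral, so $s\mu\geq t$. It follows that
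\[
s\ba_i-t\ba_j=(s\mu-t)\ba_j+s\sum_{l\in E}\gamma_l\ba_l
\]
is nonnegative and nonzero. Exchanging the roles of $i$ and $j$ shows that $t\ba_j-s\ba_i$ is also nonnegative and nonzero. This contradiction proves the claim.

\smallskip
By Claim 2, there is a circuit $ae_i-ce_j$ with $a,c>0$. Clearly $a\geq k_i$ and $c\geq k_j$. If $a>k_i$, the point $(a-k_i)e_i+g^-$ of its fiber meets both $ae_i$ and $ce_j$. So $a=k_i$. Finally, the choice of $i$ gives $k_j|\ba_j|\geq k_i|\ba_i|=c|\ba_j|$, and hence $c=k_j$.
\end{proof}

\subsection{Divisibility and the proof of the structure theorem}

\begin{prop}\label{pr:divisible}
Let $I_A$ be weakly robust, and let $\{i\}$ and $\{j\}$ be distinct bouquets such that $g=k_ie_i-k_je_j$ is a circuit. Then $k_i$ divides $h_i$ and $k_j$ divides $h_j$ for every $h\in L$.
\end{prop}
\begin{proof}
By symmetry, it suffices to treat $h_j$.

\smallskip
\emph{Claim 1: there is a circuit $q$ with $q_j=0$ and $q_i\geq k_i$.}

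The bouquets are distinct, so some vector of $V$ vanishes at $j$ and is positive at $i$. Decomposing it conformally, we find a circuit $q$ with $q_j=0$ and $q_i>0$. Write $q=q_ie_i+y$ with $y_i=y_j=0$, and note that $y^-\neq0$. If $y^+=0$, then $q_i\geq k_i$ by the definition of $k_i$.

Assume $y^+\neq0$. Since $\ba_i$ and $\ba_j$ are proportional, there is $\theta>0$ such that
\[
\tilde q=\theta\Big(\frac{k_jq_i}{k_i}\,e_j+y\Big)
\]
is a circuit. If $\theta<1$, then
\[
q^-+\tilde q=(1-\theta)y^-+\theta y^++\tilde q_je_j
\]
is a point of $\mF(q)$ meeting both $q^+$ and $q^-$. If $\theta>1$, then
\[
\tilde q^-+q=(\theta-1)y^-+y^++q_ie_i
\]
is a point of $\mF(\tilde q)$ meeting both $\tilde q^+$ and $\tilde q^-$. So $\theta=1$ and $k_i$ divides $k_jq_i$. As $g$ is a circuit, $\gcd(k_i,k_j)=1$, and the claim follows.

\smallskip
\emph{Claim 2: if $v,w\in L$ are separated by $\{j\}$ and by no other bouquet, and $|w_j|<k_j$, then $\len(v+w)\geq\len(v)+\len(w)$.}

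List the terms of longest conformal decompositions of $v$ and of $w$. This list consists of $\len(v)+\len(w)$ nonzero elements of $L$ with sum $v+w$, and it has two properties. First, outside the coordinate $j$ its members lie in a common orthant. Second, the $j$-th entries that have the sign of $w_j$ have total absolute value less than $k_j$.

Suppose that two members have $j$-th entries of opposite signs. Their sum is nonzero, because no nonzero element of $L$ is supported on $\{j\}$. By Lemma \ref{lm:pure} and the second property, their sum is not in $Gr_A$. Replace them by two nonzero conformal elements of $L$ with the same sum. Both properties persist, and the sum of the absolute values of the $j$-th entries strictly decreases. After finitely many steps we reach a conformal decomposition of $v+w$ with the same number of terms. This proves the claim.

\smallskip
Now suppose that $k_j$ does not divide $h_j$ for some $h\in L$. Adding a multiple of $g$ and then a large multiple of $q$, we may assume that
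\begin{equation}\label{eq:h}
0<h_j<k_j\qquad\text{and}\qquad h_lq_l>0\ \text{ for all }l\in\supp(q).
\end{equation}
In particular $h_i>0$. The vectors $g$ and $h$ are separated only by $\{j\}$, so Claim 2 gives $\len(h+g)\geq\len(h)+1$.

The vector $q-g$ has $i$-th entry $q_i-k_i\geq0$ and $j$-th entry $k_j$. The vector $h+g$ has positive $i$-th entry and $j$-th entry strictly between $-k_j$ and $0$. So these two vectors are also separated only by $\{j\}$, and Claim 2 gives
\[
\len(h+q)\geq\len(h+g)+1\geq\len(h)+2.
\]
Since $h+q$ again satisfies \eqref{eq:h}, we get $\len(h+Mq)\geq2M$ for every positive integer $M$. By Lemma \ref{lm:sail},
\[
2\leq\frac{\psi(h+Mq)}{M}=\psi\Big(q+\frac hM\Big).
\]
The right-hand side tends to $\psi(q)=1$ as $M\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
$(\Longleftarrow)$ A strongly robust ideal is weakly robust. Apply Lemmas \ref{lm:contraction} and \ref{lm:deletion}(a).

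$(\Longrightarrow)$ We use induction on $m$. If $I_A$ is strongly robust, there is nothing to prove. If some non-mixed bouquet has two or more elements, we contract it. Otherwise, take $i$ and $j$ as in Proposition \ref{pr:pair}. By Proposition \ref{pr:divisible}, there are contractions replacing $\ba_i$ by $k_i\ba_i$ and $\ba_j$ by $k_j\ba_j$. These two vectors are equal, and we delete one of them. In both cases the new configuration has fewer vectors. Its ideal is weakly robust by Lemmas \ref{lm:contraction} and \ref{lm:deletion}(a), so the induction hypothesis applies.
\end{proof}

\begin{cor}\label{cor:three}
We have $\mM_A=\mU_A=Gr_A$ if and only if a finite sequence of contractions and linear deletions transforms $A$ into a configuration whose toric ideal is strongly robust.
\end{cor}
\begin{proof}
The three bases of a strongly robust ideal coincide. By Lemmas \ref{lm:contraction} and \ref{lm:deletion}, this property passes back through contractions and linear deletions. Conversely, if the three bases of $I_A$ coincide, take the sequence given by Theorem \ref{th:weak}. By the same lemmas, the equality $\mU=Gr$ holds at every stage, and every deletion is linear.
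\end{proof}

A generalized robust toric ideal of a graph satisfies $\mM_A=\mU_A=Gr_A$ by \cite[Theorem 3.4]{T}. So Corollary \ref{cor:three} applies to all these ideals, whatever the degrees of their generators.

\begin{ex}
We look at three examples from \cite{GT}.

(1) The bouquets of the graph $K_4$ are its three perfect matchings, and they are non-mixed. Contracting them gives three equal vectors. Two linear deletions leave one vector, whose toric ideal is zero.

(2) A numerical semigroup with a unique Betti element is generated by the numbers $D/d_l$, where $d_1,\ldots,d_m$ are pairwise coprime and $D$ is their product. Here $d_l$ divides $u_l$ for every $u\in L$. Contractions give $(D,\ldots,D)$, and linear deletions again leave one vector. So this family and $K_4$ have the same origin.

(3) The configuration $(10,12,15)$ contracts to $(30,12,30)$. A deletion gives $(30,12)$, whose ideal $\langle x_1^2-x_2^5\rangle$ is strongly robust. This deletion is not linear. Hence the ideal of $(10,12,15)$ is weakly robust but not generalized robust, as observed in \cite[Section 5]{GT}.
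\end{ex}

\section{Strongly robust toric ideals and simplicial complexes}

Let $T$ be a \emph{simple} configuration of $s$ vectors, by which we mean that each index is a bouquet by itself. For $\omega\subseteq\{1,\ldots,s\}$, let $\Lambda(T)_\omega$ be the partial Lawrence lifting of $T$, whose lattice is
\[
\big\{\big(u,(-u_l)_{l\notin\omega}\big)\ \big|\ u\in L_T\big\}.
\]
Its $l$-th bouquet is non-mixed exactly when $l\in\omega$. We identify this lattice with $L_T$. The circuits, the Graver basis, the function $\psi$ and the creased bouquets then do not depend on $\omega$. The strongly robust complex is
\[
\Delta_T=\{\omega\mid I_{\Lambda(T)_\omega}\text{ is strongly robust}\}.
\]
By \cite[Theorems 3.6 and 3.7]{KTV1}, any toric ideal with bouquet ideal $I_T$ and set of non-mixed bouquets $\omega$ is strongly robust if and only if $\omega\in\Delta_T$.

\subsection{The case of codimension at most three}

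\begin{thm}\label{th:codim3}
A toric ideal $I_A$ of codimension at most three is strongly robust if and only if every creased bouquet is mixed. In particular, if $T$ is simple of codimension at most three, then $\Delta_T$ is the full simplex on the indices that are not creased.
\end{thm}
\begin{proof}
$(\Longrightarrow)$ Let $B$ be a creased non-mixed bouquet. Take $v,w$ as in Definition \ref{def:creased}, with $v$ positive on $B$. Then $u=v+w\in Gr_A$, and Lemma \ref{lm:third} gives a third point of $\mF(u)$. So $I_A$ is not strongly robust.

$(\Longleftarrow)$ We first show that $\psi(u)<2$ for every $u\in Gr_A$. This is the known height bound for Hilbert bases in dimension three; see \cite{Se}. Let $\Gamma$ be a cell containing $u$. The set $\{z\in\Gamma\mid\psi(z)=1\}$ is a lattice polytope of dimension at most two. Triangulate it using all its lattice points. Then $u=\sum_{l=1}^t\mu_lg_l$ with $t\leq3$ and all $\mu_l>0$, where the $g_l$ are the vertices of a simplex with no other lattice points. We have $\psi(u)=\sum\mu_l$.

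If some $\mu_l\geq1$, then $g_l\sqsubseteq u$, so $u=g_l$ and $\psi(u)=1$. Suppose that all $\mu_l<1$. The bound is clear for $t\leq2$. For $t=3$, the nonzero lattice vector $u'=\sum(1-\mu_l)g_l$ satisfies $3-\psi(u)=\psi(u')\geq1$. Equality would put $u'$ in the interior of the triangle. Hence $\psi(u)<2$.

Now suppose that $\mF(u)$ has a third point for some $u\in Gr_A$, and write $u=v+w$ as in Lemma \ref{lm:third}. A mixed bouquet separating $v$ and $w$ would contain an index with $v_l<0<w_l$. So no creased bouquet separates them. Proposition \ref{pr:concave} gives $\psi(u)\geq2$, a contradiction.
\end{proof}

In higher codimension, elements of the Graver basis with $\psi\geq2$ can occur, and the situation changes completely. In the next statement, not every element of $\{1,\ldots,d\}$ needs to be a vertex of $\Delta$, so the assumption $d\geq2$ loses no generality.

\begin{thm}\label{th:universal}
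Let $\Delta$ be a simplicial complex on $\{1,\ldots,d\}$, with $d\geq2$ and $\emptyset\in\Delta$. There is a simple configuration $T$ of $s>d$ vectors such that, for every $\omega\subseteq\{1,\ldots,s\}$, the following are equivalent:
\begin{itemize}
\item[(a)] $\omega\in\Delta$,
\item[(b)] $I_{\Lambda(T)_\omega}$ is strongly robust,
\item[(c)] $I_{\Lambda(T)_\omega}$ is robust.
\end{itemize}
In particular $\Delta_T=\Delta$. For $\omega\subseteq\{1,\ldots,d\}$, these conditions are also equivalent to $I_{\Lambda(T)_\omega}$ being generalized robust, and to its being weakly robust.
\end{thm}

\subsection{A family of auxiliary lattices}
Fix $\nu\geq0$. Divide the coordinates of $\Z^{3+4\nu}$ into three initial coordinates and $\nu$ \emph{blocks} of four coordinates. Give the initial coordinates weight $1$. For each block choose three primes $p_1,p_2,p_3$, all $3\nu$ primes being distinct, and give its coordinates the weights
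\[
\frac1{p_1},\quad\frac1{p_2},\quad\frac1{p_3},\quad\frac1{p_1p_2p_3}.
\]
For the primes $2,3,5$ these weights give a well-known non-normal lattice simplex; see \cite[Chapter 2]{BG} for background on normality.

The \emph{level} $\lambda(f)$ of $f\in\Z^{3+4\nu}$ is the weighted sum of its entries. Let $G_\nu$ be the lattice of vectors of integer level. The denominators of different blocks are coprime, so $G_\nu$ is the direct sum of $\Z^3$ and one lattice for each block. For each coordinate $l$, let $\rho_l$ be the multiple of $e_l$ of level $1$.

An \emph{atom} is a nonzero element of $G_\nu$ that is not a sum of two nonzero conformal elements of $G_\nu$. Every atom is either $\pm e_l$ with $l\leq3$, or is supported on a single block.

\begin{lem}\label{lm:atoms}
Every atom has level between $-2$ and $2$. Every block supports an atom of level $2$.
\end{lem}
\begin{proof}
We describe a vector supported on a block by its four weighted entries $(y_1,y_2,y_3,y_4)$. An atom other than $\pm\rho_l$ has all $|y_l|<1$, so its level has absolute value at most $3$. Suppose that the level is $3$. Then all $y_l$ are positive and $y_1+y_4>1$. So $(y_1,0,0,1-y_1)$ is an element of level $1$ lying $\sqsubseteq$ the atom, a contradiction. Level $-3$ is symmetric.

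Put $\varepsilon=1/(p_1p_2p_3)$. By the Chinese remainder theorem, there are $y_l\in\frac1{p_l}\Z$ with $0<y_l<1$ such that $y_1+y_2+y_3+\varepsilon$ is an integer. This integer is $1$ or $2$. Accordingly, one of
\[
(1-y_1,1-y_2,1-y_3,-\varepsilon),\qquad(y_1,y_2,y_3,\varepsilon)
\]
has level $2$. In any conformal decomposition of it, one summand has fourth entry zero. The other three weighted entries of that summand have coprime denominators and an integer sum. They are therefore integers of absolute value less than $1$, and so they vanish.
\end{proof}

Call $f\in G_\nu$ \emph{null-free} if no nonzero $g\in G_\nu$ of level $0$ satisfies $g\sqsubseteq f$.

\begin{lem}\label{lm:aux}
\begin{itemize}
\item[(a)] Let $f\in G_\nu$ and let $t$ be an even integer between $0$ and $\lambda(f)$. Then there is $g\in G_\nu$ with $g\sqsubseteq f$ and $\lambda(g)=t$.
\item[(b)] Let $f,g\in G_\nu$ be conformal, with $\lambda(f)\lambda(g)<0$ and $f+g$ null-free. Then one of the two levels is $\pm1$, and the other is even and has absolute value at most $2\nu$. In particular, this cannot happen for $\nu=0$.
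\item[(c)] For every even $t\leq2\nu$ there is $f_t\in G_\nu$ of level $t$, conformal to $-e_1$, such that $f_t-e_1$ is null-free and $-e_1$ is the only $g\in G_\nu$ of level $-1$ with $g\sqsubseteq f_t-e_1$. Moreover $f_0=0$.
\end{itemize}
\end{lem}
\begin{proof}
(a) We may assume $\lambda(f)\geq0$. Write $f$ as a conformal sum of atoms. Those of positive level have level $1$ or $2$, and their levels add up to at least $t$. As $t$ is even, the levels of some of them add up to exactly $t$.

(b) Write $f$ and $g$ as conformal sums of atoms. All these atoms are pairwise conformal, both signs occur among their levels, and no nonempty subfamily has total level $0$. So the levels contain none of the patterns $(0)$, $(1,-1)$, $(2,-2)$, $(2,-1,-1)$, $(-2,1,1)$. After changing all signs if necessary, exactly one atom has level $-1$ and all the others have level $2$. Thus one of $f,g$ is the atom of level $-1$, and the other is a sum of atoms of level $2$.

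Suppose that two of the latter lie in the same block. Their sum has level $4$, so one of its four weighted entries is at least $1$, and some $\rho_l$ is $\sqsubseteq$ that sum. Adding the atom of level $-1$ to $\rho_l$ contradicts null-freeness. Hence there are at most $\nu$ atoms of level $2$.

(c) For $t\leq0$, take $f_t=te_1$. For $t>0$, let $f_t$ be a sum of $t/2$ atoms of level $2$ from distinct blocks. In the second case, every element of $G_\nu$ that is $\sqsubseteq f_t-e_1$ is a sum of some of these atoms and possibly $-e_1$. The assertions follow.
\end{proof}

\subsection{The general case}
Let $\Delta$ be as in Theorem \ref{th:universal}. We define a finite family $\Phi$ of linear forms $\varphi$ in the variables $b_1,\ldots,b_d$, each with an integer $\nu_\varphi\geq0$.
\begin{itemize}
\item[(I)] For each $i$, take the form $b_i$, with $\nu=1$.
\item[(II)] For each facet $\sigma$ of $\Delta$ and each $i\in\sigma$, take the form
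\[
\varphi_{i,\sigma}=b_i+\sum_{j\notin\sigma}(b_i-b_j),\qquad\text{with }\nu=d-|\sigma|.
\]
\item[(III)] For each form $\varphi$ of type (I) or (II) and each $i$, take the form $(\varphi-b_i)/2$, with $\nu=0$.
\end{itemize}
Repetitions and zero forms are allowed in this family. Let $L$ be the lattice of integer vectors
\[
u=\big(u_1,\ldots,u_d,(u^\varphi)_{\varphi\in\Phi}\big),\qquad u^\varphi\in\Z^{3+4\nu_\varphi},
\]
such that $\lambda(u^\varphi)=\varphi(u_1,\ldots,u_d)$ for all $\varphi\in\Phi$. We call $b(u)=(u_1,\ldots,u_d)$ the \emph{base} of $u$, and the $u^\varphi$ its \emph{auxiliary parts}. We write $\varphi(u)$ for $\varphi(b(u))$, and $\one=(1,\ldots,1)\in\Z^d$.

The forms $(b_j-b_i)/2$ of type (III) force all entries of $b(u)$ to have the same parity, which we call the parity of $u$. Conversely, every vector of $\Z^d$ whose entries have the same parity is a base. A form of type (I) or (II) has integer coefficients and satisfies $\varphi(\one)=1$, so $\varphi(u)$ has the parity of $u$. A form of type (III) satisfies $\varphi(\one)=0$. In all cases $u^\varphi\in G_{\nu_\varphi}$. Note also that an element of level $0$ of one $G_{\nu_\varphi}$, extended by zeros, lies in $L$.

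Change the signs of all auxiliary coordinates. The defining equations become $\varphi(u)+\lambda(u^\varphi)=0$. Adding them, with a large weight on those of type (I), gives an equation with positive coefficients. Hence the resulting lattice is $L_T$ for a configuration $T$ of vectors with positive integer entries. The sign change does not affect conformality, and we keep computing in $L$.

The configuration $T$ is simple. Indeed, the first $d$ coordinate functions are linearly independent on $L$. Let $l$ be an auxiliary coordinate and $l'$ any other coordinate. Choose an initial coordinate $l''\notin\{l,l'\}$ in the same auxiliary part as $l$. Then $\rho_l-e_{l''}\in L$ is nonzero at $l$ and zero at $l'$.

\begin{prop}\label{pr:nonface}
Let $u=v+w$ be in the Graver basis of $L$, where $v,w\in L$ are nonzero and $v^\varphi,w^\varphi$ are conformal for all $\varphi\in\Phi$. Then $S=\{i\leq d\mid v_iw_i<0\}$ is not a face of $\Delta$.
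\end{prop}
\begin{proof}
Since $u$ is in the Graver basis, $S\neq\emptyset$. Fix $i\in S$.

\smallskip
\emph{Claim 1: every $u^\varphi$ is null-free.}

Otherwise a non-null-free part gives a nonzero element of $L$, supported on that part, which is $\sqsubseteq u$ and hence equal to $u$. By conformality, $v$ then has at most one nonzero auxiliary part. But $v_i\neq0$. So for $j\neq i$, at least two of the three forms $b_i$, $b_j$, $(b_j-b_i)/2$ are nonzero on $v$. This contradiction proves the claim.

Lemma \ref{lm:aux}(b) therefore applies to each pair $v^\varphi,w^\varphi$. Apply it to the form $b_i$. After possibly exchanging $v$ and $w$ and changing the signs of both, we get
\[
v_i=2,\qquad w_i=-1.
\]
So $v$ is even, while $w$ and $u$ are odd. For the forms of type (III), the same lemma gives
\begin{equation}\label{eq:III}
\varphi(v)\varphi(w)\geq0.
\end{equation}

\emph{Claim 2: $b(w)=-\one$.}

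Suppose not. Then $b'=b(w)+\one$ is nonzero and has even entries. Let $\varphi$ be of type (I) or (II). We check that the even integer $\varphi(b')=\varphi(w)+1$ lies between $0$ and $\varphi(u)$.
\begin{itemize}
\item If $\varphi(w)=-1$, then $\varphi(b')=0$.
\item If $\varphi(w)\leq-3$, then $\varphi(v)\leq0$ by Lemma \ref{lm:aux}(b), since $\varphi(w)$ is odd. So $\varphi(u)\leq\varphi(w)<\varphi(b')<0$.
\item If $\varphi(w)\geq1$, then $\varphi-b_i$ is positive on $w$. By \eqref{eq:III} it is nonnegative on $v$, so $\varphi(v)\geq2$. Hence $0<\varphi(b')<\varphi(u)$.
\end{itemize}
By Lemma \ref{lm:aux}(a), there is an element of $G_{\nu_\varphi}$ of level $\varphi(b')$ that is $\sqsubseteq u^\varphi$. For $\varphi$ of type (III), the part $w^\varphi\sqsubseteq u^\varphi$ has level $\varphi(w)=\varphi(b')$.

These choices are the auxiliary parts of an element $u'\in L$ with base $b'$. The forms of type (I) show that $b'\sqsubseteq b(u)$, so $u'\sqsubseteq u$. Now $u'\neq0$, and $u'\neq u$ because $u'$ is even. This contradicts the fact that $u$ is in the Graver basis, and proves the claim.

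\smallskip
By Claim 2, $S=\{j\leq d\mid v_j>0\}$. Suppose that $S$ is contained in a facet $\sigma$. Then $v_j\leq0$ for all $j\notin\sigma$, and so
\[
\varphi_{i,\sigma}(v)\geq2+2(d-|\sigma|),\qquad\varphi_{i,\sigma}(w)=-1.
\]
This contradicts Lemma \ref{lm:aux}(b), since $\nu=d-|\sigma|$ for this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Let $u\in L$ be nonzero. By Lemma \ref{lm:third}, the points of the fiber of $u$ for $\Lambda(T)_\omega$, other than its two monomials, correspond to the decompositions $u=v+w$ into nonzero elements of $L$ such that
\begin{equation}\label{eq:decomp}
v_lw_l\geq0\ \text{ for }l\notin\omega,\qquad\text{and no }l\in\omega\text{ satisfies }v_l<0<w_l.
\end{equation}
In the second condition, auxiliary coordinates are read with the signs of $L_T$. We distinguish three cases.

\smallskip
\emph{Case 1: $\omega\in\Delta$.} If $u$ is in the Graver basis and \eqref{eq:decomp} holds, then the set $S$ of Proposition \ref{pr:nonface} is contained in $\omega$, and so is a face. This is impossible. Hence $I_{\Lambda(T)_\omega}$ is strongly robust, and it has the other three properties as well.

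\smallskip
\emph{Case 2: $\omega$ contains an auxiliary coordinate $l$.} Let $l',l''$ be two initial coordinates of the same auxiliary part, both different from $l$. The circuit $e_{l'}-e_{l''}$ is the sum of $\rho_l-e_{l''}$ and $e_{l'}-\rho_l$. These vectors have opposite signs only at $l$, so in one of the two orders they satisfy \eqref{eq:decomp}. Circuits lie in the universal Gr\"obner basis. By Theorem \ref{th:known}(c), the ideal is not robust.

\smallskip
\emph{Case 3: $\omega\subseteq\{1,\ldots,d\}$ and $\omega\notin\Delta$.} We construct an element of the universal Gr\"obner basis that is not in the universal Markov basis. Such an element rules out all four properties.

Let $\tau\subseteq\omega$ be a minimal non-face. Define $v,w\in L$ as follows. The base of $v$ has entries $2$ on $\tau$ and $0$ elsewhere, and the base of $w$ is $-\one$. We have $\varphi(v)\leq2\nu_\varphi$ for the forms of types (I) and (II). For type (I) this is clear. If $i\notin\tau$, then $\varphi_{i,\sigma}(v)\leq0$. If $i\in\tau$, then, because $\tau\not\subseteq\sigma$,
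\[
\varphi_{i,\sigma}(v)=2+2\,\big|\{j\mid j\notin\sigma\cup\tau\}\big|\leq2(d-|\sigma|).
\]
For these forms we may therefore put $v^\varphi=f_{\varphi(v)}$, as in Lemma \ref{lm:aux}(c), and $w^\varphi=-e_1$. For type (III), put $v^\varphi=\varphi(v)e_1$ and $w^\varphi=0$. Let $u=v+w$. This decomposition satisfies \eqref{eq:decomp}, and every $u^\varphi$ is null-free.

The element $u$ is in the Graver basis. Indeed, the entries of $b(u)$ are $\pm1$. By parity, in any conformal decomposition of $u$ into two summands, one summand has base $0$. Its auxiliary parts have level $0$, and so they vanish.

Next, let $u=v'+w'$ be any decomposition satisfying \eqref{eq:decomp}, and let $S$ be its set from Proposition \ref{pr:nonface}. For $j\notin\tau$, the auxiliary part of $u$ for the form $b_j$ is $-e_1$, so $v'_j,w'_j\in\{0,-1\}$. Thus $S\subseteq\tau$, and $S=\tau$ by minimality. For $j\in\tau$ we have $v'_j>0>w'_j$ and $v'_j+w'_j=1$, so Lemma \ref{lm:aux}(b) gives $w'_j=-1$. Hence $w'$ is odd, and $b(w')=-\one$. By Lemma \ref{lm:aux}(c) and null-freeness, the auxiliary parts of $w'$ are those of $w$. So $w'=w$.

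The fiber of $u$ therefore has exactly three points. They are the vertices of a triangle, since $v$ and $w$ are linearly independent. By Theorem \ref{th:known}(b), $u$ lies in the universal Gr\"obner basis.

Finally, both $v$ and $w$ are nonzero at some auxiliary coordinate, and each auxiliary coordinate occurs in $\Lambda(T)_\omega$ with both signs. On these coordinates the third point of the fiber equals $v^++w^-$, by Lemma \ref{lm:third}. So it meets both monomials of $u$, and $u$ is not in the universal Markov basis.
\end{proof}

\section{Conclusions and open questions}

Theorem \ref{th:weak} reduces weak robustness to strong robustness for all toric ideals. Together with Theorem \ref{th:codim3}, it gives a geometric description of the weakly robust ideals of codimension at most three, since contractions and deletions never increase the codimension. Theorem \ref{th:universal} shows that in general no condition on single bouquets can describe the strongly robust ideals with a given bouquet ideal.

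Our proof of Theorem \ref{th:weak} uses elements of the Graver basis that are not known to lie in the universal Gr\"obner basis. So it does not settle the analogous question for generalized robust ideals.

\begin{quest}
Can every configuration with a generalized robust toric ideal be transformed, by contractions and deletions, into a configuration with a robust toric ideal?
\end{quest}

By Corollary \ref{cor:three}, the answer is affirmative whenever $\mU_A=Gr_A$.

The configurations of Theorem \ref{th:universal} have large codimension, and we have not tried to reduce it.

\begin{prob}
Determine the smallest codimension of a simple toric ideal $I_T$ for which $\Delta_T$ is not a simplex. By Theorem \ref{th:codim3}, it is at least four.
\end{prob}

\end{document}
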